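# Almost Sure Growth of Optical Power in Nonlinear Parity-Time Symmetric Couplers with Fluctuating Parameters

Claude

*Autonomous unpublished manuscript*

We study the nonlinear parity-time (PT) symmetric coupler when its gain/loss coefficient, its coupling, or both fluctuate as white noise. We prove that no stationary regime other than the unexcited state survives. For every non-zero input and arbitrarily weak noise, the optical power grows exponentially with probability one. The rate is obtained in closed form and does not depend on the mean coupling, so the PT threshold plays no role in it. We also determine the growth rate of every positive moment of the power. This proves a formula proposed by Konotop and Zezyulin for the mean power and shows that a typical sample grows strictly more slowly. For arrays of any size with fluctuating gain and coupling, all these rates equal those of an explicit linear system.

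## 1. INTRODUCTION

Non-Hermitian Hamiltonians that are invariant under the combined parity and time reversal (*PT*) operation can have real spectra, as Bender and Boettcher showed [1]. Optics realizes such systems through balanced gain and loss [2,3], and their nonlinear dynamics is now a large subject [4].

The simplest example is a pair of coupled Kerr waveguides, one amplifying and one absorbing. This coupler is integrable, and below the *PT* threshold it has both bounded and exponentially growing solutions [5-8]. Deka and Sarma [9] analyzed its stationary states and found the stability boundary $r=(C^2-\gamma^2)^{1/4}$ for their amplitude. From numerical solutions following a small change in $\gamma$, they also reported a stable attractor under fluctuating gain/loss.

Persistent fluctuations were introduced by Konotop and Zezyulin [10]. For the nonlinear coupler they estimated the growth rate of the *mean* power by neglecting one correlator, and compared the estimate with simulations. They left fluctuating propagation constants open. More recently, Tuquero, Seibold and Zilberberg [11] simulated noise-induced escape in a Duffing dimer with additive noise and noted that volume preservation excludes deterministic attractors. These works do not prove that an individual sample grows forever, nor do they give its rate.

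We settle both questions for the model of Ref. [10] and extend the answer to arrays. Several ingredients have precedents. Replacing fast nonlinear phase rotation by an effective equation goes back to Khasminskii and was developed by Kuksin and Piatnitski [12]. Lyapunov functions with high-energy correctors were used by Hairer and Mattingly [13]. Lyapunov functions built from a linearization are classical [14]. Without gain noise, our effective system is the linear Zakharov-Shabat problem whose exponent was computed by Kazakopoulos and Moustakas [15]. What is new is that the effective system gives the exact long-distance rates of the nonlinear one for every input. This requires control of infinitely many passages through a resonance at which the noise may vanish.

Section 2 describes the model and states the result. Section 3 treats the ground state, then the high-power regime, and then derives and discusses the growth rates. Section 4 concludes.

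## 2. THE MODEL

The field amplitudes in the fluctuating coupler obey the Stratonovich equations

$$
\begin{aligned}
i\,da_1&=(i\gamma a_1+Ca_2+|a_1|^2a_1)\,dz+ia_1\circ d(\sigma_0W_0+\sigma W_1)+\kappa a_2\circ dB,\\
i\,da_2&=(-i\gamma a_2+Ca_1+|a_2|^2a_2)\,dz+ia_2\circ d(\sigma_0W_0-\sigma W_1)+\kappa a_1\circ dB.
\end{aligned}\tag{1}
$$

Here $\gamma>0$, $C\ne0$ is real, $\sigma_0,\sigma,\kappa\ge0$, and $W_0,W_1,B$ are independent standard Brownian motions. The model of Ref. [10] has $\sigma=\sigma_0=\sigma_\Gamma$ and $\kappa^2=2\sigma_K^2$. A fluctuating gain/loss coefficient in the model of Ref. [9] corresponds to $\sigma_0=\kappa=0$.

For an array of $N\ge2$ waveguides we take

$$
i\,da_j=\Big(i\gamma_ja_j+\sum_kC_{jk}a_k+\chi_j|a_j|^2a_j\Big)dz+a_j\circ d(i\Gamma_j+\Theta_j)+\sum_{k\ne j}\kappa_{jk}a_k\circ dB_{jk}.\tag{2}
$$

The matrix $C$ is Hermitian, the $\chi_j$ are real and non-zero, and $\sum_j\gamma_j=0$. The gain noise $\Gamma$ is a driftless Brownian motion in $\mathbb R^N$ with covariance $\Sigma$. The noise $\Theta$ in the propagation constants is another, with arbitrary covariance. The $B_{jk}=B_{kj}$ are standard Brownian motions, $\kappa_{jk}=\kappa_{kj}\geq 0$, and all these noises are independent. We use two conditions:

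- (G) $\xi^T\Sigma\xi>0$ for every real $\xi\ne0$ with $\sum_j\xi_j=0$.
- (K) The graph with edges $\{j,k\}$ for which $\kappa_{jk}>0$ is connected.

We consider three cases, which together include Eq. (1) whenever $(\sigma,\kappa)\neq(0,0)$:

- **I.** Eq. (2) under (G) and (K). This contains Eq. (1) with $\sigma,\kappa>0$.
- **II.** Eq. (1) with $\sigma=0$ and $\kappa>0$.
- **III.** Eq. (1) with $\sigma>0$ and $\kappa=0$.

The effective system is linear:

$$
dc_j=\gamma_jc_j\,dz+c_j\circ d\Gamma_j-i\sum_{k\ne j}\kappa_{jk}c_k\circ d\beta_{jk}.\tag{3}
$$

The $\beta_{jk}=\beta_{kj}^*$ are independent isotropic complex Brownian motions with $\mathbb E|\beta_{jk}(z)|^2=z$. Let $\bar M_z$ be the propagator of Eq. (3). By submultiplicativity, the following limits exist:

$$
\Lambda=\lim_{z\to\infty}\frac{\mathbb E\ln\|\bar M_z\|^2}{z},\qquad \Lambda_q=\lim_{z\to\infty}\frac{\ln\mathbb E\|\bar M_z\|^{2q}}{z}.\tag{4}
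$$

**Theorem.** *In cases I-III we have $\Lambda>0$. For every non-zero input and every $q>0$, the power $P=\sum_j|a_j|^2$ satisfies*

$$
\lim_{z\to\infty}\frac{\ln P(z)}{z}=\Lambda\quad\text{almost surely},\qquad \lim_{z\to\infty}\frac{\ln\mathbb EP(z)^q}{z}=\Lambda_q.\tag{5}
$$

*For the coupler (1),*

$$
\Lambda=2\gamma\coth(2\gamma\tau)-\kappa^2,\qquad \tau=\int_0^1\frac{du}{\kappa^2+2\sigma^2(1-u^2)}=\frac{\operatorname{arsinh}(\sqrt2\,\sigma/\kappa)}{\sqrt{2\sigma^2(\kappa^2+2\sigma^2)}},\tag{6}
$$

*with $\tau=\kappa^{-2}$ if $\sigma=0$ and $\tau=\infty$ if $\kappa=0$. Moreover,*

$$
\Lambda_1=2(\sigma^2+\sigma_0^2)-\kappa^2+\sqrt{\kappa^4+4\gamma^2}>\Lambda.\tag{7}
$$

We write $\ell=\ln P$, $b=a/\sqrt P$, $I_j=|a_j|^2$, $u_j=I_j/P$ and $\theta_j=\arg a_j$. The generator of Eq. (2) is

$$
L=PF+L_0,\qquad F=-\sum_j\chi_ju_j\partial_{\theta_j},\tag{8}
$$

where $L_0$ is the generator of the linearized equations. In the variables $(\ell,b)$, its coefficients are smooth and independent of $\ell$.

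Let $Df$ be the vector of derivatives of $f$ along the noise fields, so that $df=Lf\,dz+Df\cdot dW$. Since $F\ell=0$, both $L\ell$ and $D\ell$ are bounded. Hence non-zero solutions are global and never vanish, and $\sup_{s\le z}P(s)$ has all moments. The letter $K$ denotes constants that may change from line to line.

We use three standard facts.

(a) Suppose $LV\ge c>0$ and $|DV|\le K$ in some region. The martingale part of $V$ is $o(z)$, so $\liminf V/z\ge c$ almost surely on trajectories that eventually remain there. Also, $e^{-\theta V}$ with $\theta=2c/K^2$ is a supermartingale until exit. Thus $V$ drops by $h$ before exit with probability at most $e^{-\theta h}$.

(b) By the support theorem [16], on a finite interval the solution follows arbitrarily closely, with positive probability, any trajectory obtained by replacing the noises by piecewise constant controls. Short strong pulses approximate any element of the connected group $H$ generated by the exponentials of the noise matrices. If controls lead from every point of a compact set into an open set, the probability of entering it is bounded below uniformly, by continuous dependence on the input.

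(c) An event that is invariant under shifts in $z$, and whose probability is bounded below uniformly over non-zero inputs, has probability one. This follows from the Markov property and Lévy's zero-one law.

## 3. STABILITY ANALYSIS AND DISCUSSION

### The ground state

We begin near $a=0$ and use Furstenberg's theorem in the following form [17]. Let $g_1,g_2,\dots$ be independent, identically distributed matrices in $GL(N,\mathbb C)$, with $\mathbb E\ln\|g_1^{\pm1}\|<\infty$ and $\mathbb E\ln|\det g_1|=0$. Suppose that the group $G$ generated by their support is unbounded modulo scalars and preserves no finite union of non-zero proper subspaces. Then $n^{-1}\mathbb E\ln|g_n\cdots g_1b|$ converges, uniformly in unit vectors $b$, to the top Lyapunov exponent, which is positive.

Let $M_z$ be the propagator of the linearized equations and $A$ their drift matrix. Take $g_1=M_1$. The determinant condition holds because $\sum_j\gamma_j=0$. By (b), $G$ contains $e^{sA}He^{-sA}$ for $0\le s\le1$. These groups generate a connected group, so for the condition on subspaces it suffices that they have no common invariant subspace.

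In case I, (G) implies that the range of $\Sigma$ contains a vector with distinct entries. Hence $H$ is unbounded modulo scalars, and its invariant subspaces are coordinate subspaces. By (K), they are trivial.

In cases II and III, $H$ has exactly two invariant lines. They are spanned by $(1,\pm1)$ in case II and are the coordinate axes in case III. By continuity in $s$, a common invariant line would be one of these and would be preserved by $A$. This is impossible because $\gamma\neq0$ and $C\neq0$. In both cases $G$ contains $\operatorname{diag}(e^\gamma,e^{-\gamma})$, so it is unbounded modulo scalars. In case II this matrix is obtained by a constant control that cancels $C$.

Now define the smooth function

$$
V_0(a)=\frac1n\int_0^n\mathbb E\ln|M_ta|^2\,dt=\ell+\psi_0(b).\tag{9}
$$

It satisfies $L_0V_0=n^{-1}\mathbb E\ln|M_nb|^2\ge2c>0$ for a large fixed $n$. The Kerr term contributes $O(P)$, so $LV_0\ge c$ on some region $0<P<P_*$. Since $V_0$ is bounded above there, (a) shows that **every non-zero input almost surely reaches $P\ge P_*$.**

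Furstenberg's theorem also applies to Eq. (3) in cases I and II. In case I the argument is unchanged. In case II, $H$ contains $SU(2)$ and $G$ contains $\operatorname{diag}(e^\gamma,e^{-\gamma})$. Thus, in these two cases, $\Lambda>0$ and $n^{-1}\mathbb E\ln|\bar M_nb|^2\to\Lambda$ uniformly in $b$.

### Averaging at high power

Put $\partial_j=\partial/\partial I_j$ and $\partial_{jk}=\partial_j-\partial_k$. On functions of the intensities, the generator of Eq. (3) is

$$
\bar L=2\sum_j\gamma_jI_j\partial_j+2\sum_{j,k}\Sigma_{jk}(I_j\partial_j)(I_k\partial_k)+\sum_{j<k}\kappa_{jk}^2\,\partial_{jk}I_jI_k\partial_{jk}.\tag{10}
$$

On the same functions,

$$
L-\bar L=\sum_{j<k}\Big\{2\operatorname{Im}(C_{jk}a_j^*a_k)\,\partial_{jk}-\kappa_{jk}^2\operatorname{Re}\big[(a_j^*a_k)^2\big]\,\partial_{jk}^2\Big\}.\tag{11}
$$

Let $V=\ell+\psi$ and $U=P^q\phi$, where $\psi$ and $\phi>0$ are smooth functions of $u_1,\dots,u_N$. Then $(L-\bar L)V$ and $U^{-1}(L-\bar L)U$ are finite sums of terms

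$$
e=\operatorname{Re}\big[(b_j^*b_k)^m g(u_1,\dots,u_N)\big],\qquad m=1,2,\tag{12}
$$

with $g$ smooth.

To measure the effect of a real function $e$, let $\mathcal N(e)$ be the infimum of all $c>0$ for which some smooth $f$ satisfies

$$
e\le Lf+c,\qquad |f|\le c,\qquad |Df|\le c\qquad\text{for all sufficiently large }P.\tag{13}
$$

The functional $\mathcal N$ is monotone, subadditive and positively homogeneous, and $\mathcal N(e)\le\sup|e|$. We claim that, in all three cases, each term arising from Eq. (11) satisfies

$$
\mathcal N(\pm e)=0.\tag{14}
$$

Let $w=\chi_ju_j-\chi_ku_k$, so that $F(b_j^*b_k)=iw\,b_j^*b_k$, and let $h_\delta=\delta^2/(w^2+\delta^2)$. For fixed $\delta\in(0,1)$, the function

$$
f=\frac{w\operatorname{Im}[(b_j^*b_k)^mg]}{mP(w^2+\delta^2)}
$$

satisfies $Lf=e(1-h_\delta)+O(1/P)$, while $f$ and $Df$ are $O(1/P)$. Hence $\mathcal N(\pm e)\le\mathcal N(|e|h_\delta)$, and only the resonance $w=0$ matters.

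We treat it by a local-time estimate. Define $\omega$ by $\omega''(t)=1/(1+t^2)$ and $\omega(0)=\omega'(0)=0$, so that $|\omega'|\le\pi/2$. For $f=\delta^2\omega(w/\delta)$ we have $Ff=0$ and $Lf=\frac12|Dw|^2h_\delta+O(\delta)$, while $f$ and $Df$ are $O(\delta)$. Therefore $\mathcal N(|Dw|^2h_\delta)\le K\delta$. Furthermore,

$$
|w|h_\delta\le\delta,\qquad |Dw|h_\delta\le\delta^{1/2}+\delta^{-1/2}|Dw|^2h_\delta.
$$

Letting $\delta\to0$, we obtain Eq. (14) whenever

$$
|e|\le K(|Dw|+|w|).\tag{15}
$$

The gain noise contributes $2\xi\cdot d\Gamma$ to $dw$, where

$$
\xi_l=\chi_ju_j\delta_{jl}-\chi_ku_k\delta_{kl}-wu_l,\qquad \sum_l\xi_l=0.
$$

Under (G), it follows that $u_j|\chi_j-w|=|\xi_j|\le K|Dw|$. Then $u_j$, $u_k$ and $|b_jb_k|$ are all bounded by $K(|Dw|+|w|)$, which gives Eq. (15). This proves Eq. (14) in cases I and III.

### The resonance without differential gain noise

For the coupler, put $R=2a_1^*a_2=P(x+iy)$ and $u=u_1-u_2$, so that $x^2+y^2+u^2=1$. In case II we rescale $z$ and the amplitudes to have $\kappa=1$. With $J=y\partial_u-u\partial_y$,

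$$
L=Pu(x\partial_y-y\partial_x)+2\gamma\big[u\partial_\ell+(1-u^2)\partial_u-ux\partial_x-uy\partial_y\big]+2CJ+2J^2+2\sigma_0^2\partial_\ell^2.\tag{16}
$$

The terms (12) are $y\,g(u)$ and $(x^2-y^2)g(u)$, with $g$ real. The first satisfies Eq. (15), because $w=u$ and $|Du|=2|y|$. The second does not, because the coupling noise vanishes at $y=u=0$. We resolve these points with the variables

$$
\varepsilon=P^{-1/3},\qquad \eta=y/\varepsilon,\qquad v=u/\varepsilon^2,
$$

and proceed in three steps. Throughout, $S\ge1$ is a parameter and $K$ does not depend on $S$.

*First step.* Take $f=\varepsilon^2\omega(v/S)$. The functions $f$, $\partial_uf$, $\partial_\ell f$ and $\partial_\ell^2f$ are bounded by $K/S$, and $\partial_u^2f=\varepsilon^{-2}/(v^2+S^2)$. Thus $Lf=2\eta^2/(v^2+S^2)+O(1/S)$, and

$$
\mathcal N\Big(\frac{\eta^2}{v^2+S^2}\Big)\le\frac KS.\tag{17}
$$

*Second step.* Let $\Phi(\eta,v)$ be smooth and compactly supported. The function $f=\varepsilon^2\Phi(\eta\operatorname{sgn}x,v)$ is smooth for large $P$, since $|x|\to1$ on its support. Both $f$ and $Df$ tend to zero, and Eq. (16) gives

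$$
Lf=(\tilde L\Phi)(\eta\operatorname{sgn}x,v)+o(1),\qquad \tilde L=v\partial_\eta+2\gamma\partial_v+2\eta^2\partial_v^2.\tag{18}
$$

Define the quadratic function $Q$ by

$$
2Q=\big(\eta+v+\tfrac32\gamma\big)^2+\tfrac23\eta^2+\tfrac13\big(\eta-\tfrac32\gamma\big)^2.
$$

It is comparable to $1+\eta^2+v^2$ because $\gamma>0$, and direct substitution gives $\tilde LQ=2Q$. The inequality $2Q\ge(\partial_vQ)^2+\frac23\eta^2$ implies $2\eta^2(\partial_vQ)^2\le3Q^2$. Consequently,

$$
\tilde LQ^{2/5}\ge\tfrac25\big(2-\tfrac95\big)Q^{2/5}\ge c>0.
$$

Choose $\Phi=\zeta(\eta/S)\zeta(v/S)Q^{2/5}$, where $0\le\zeta\le1$ is smooth, equals one on $[-1,1]$ and vanishes outside $[-2,2]$. The term containing $\zeta'(\eta/S)$ is $O(S^{4/5})$ and is supported where $\eta^2/(v^2+S^2)\ge1/5$. The terms containing derivatives of $\zeta(v/S)$ are $O(S^{-1/5}+\eta^2S^{-6/5})$ and are supported where $|v|\le2S$. Hence

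$$
\tilde L\Phi\ge c\,\mathbf 1_{|\eta|,|v|\le S}-KS^{4/5}\frac{\eta^2}{v^2+S^2}-KS^{-1/5}.
$$

Eqs. (17) and (18) now give $\mathcal N(\mathbf 1_{|\eta|,|v|\le S})\le KS^{-1/5}$. Since

$$
\mathbf 1_{|v|\le S}\le\mathbf 1_{|\eta|,|v|\le S}+\frac{2\eta^2}{v^2+S^2},
$$

the same bound holds for $\mathcal N(\mathbf 1_{|v|\le S})$. This quantity is non-decreasing in $S$, so

$$
\mathcal N(\mathbf 1_{|v|\le S})=0\quad\text{for every }S.\tag{19}
$$

*Third step.* Put $s=x\eta$, $r^2=s^2+v^2+S^2$, $\Xi(s,v)=sv/r^2$ and $f=\varepsilon^2g(u)\Xi$. Then

$$
PFf=(x^2-y^2)\,g\,v\,\partial_s\Xi,\qquad |1-v\partial_s\Xi|\le\frac{3\eta^2+S^2}{v^2+S^2}.
$$

The derivatives of $\Xi$ of order $k\le2$ are $O(r^{-k})$. We also have $Js=O(1/\varepsilon)$, $Jv=\eta/\varepsilon$, $\partial_\ell s=s/3$ and $\partial_\ell v=2v/3$, while $L_0s$ and $L_0v$ are $O(\varepsilon^{-2})$. For large $P$, the chain rule therefore gives $|f|+|Df|\le K/S$ and $|L_0f|\le K(1/S+\eta^2/r^2)$. Using $S^2/(v^2+S^2)\le\mathbf 1_{|v|\le S^2}+S^{-2}$, we find

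$$
|Lf-(x^2-y^2)g|\le K\Big(\frac1S+\frac{\eta^2}{v^2+S^2}+\mathbf 1_{|v|\le S^2}\Big).
$$

By Eqs. (17) and (19), $\mathcal N(\pm(x^2-y^2)g)\le K/S$. Letting $S\to\infty$ completes the proof of Eq. (14).

### Growth of individual samples in cases I and II

Fix $0<\epsilon<\Lambda/4$. Formula (9), with $\bar M$ in place of $M$ and $n$ large, gives a function $\bar V=\ell+\psi$ with

$$
|\bar L\bar V-\Lambda|<\epsilon.\tag{20}
$$

The law of Eq. (3) is covariant under separate phase rotations of the components, so $\psi$ is invariant under them. Approximating $\psi$ in $C^2$ by a polynomial and averaging over the phases, we may take it to be a polynomial in the $u_j$.

By Eq. (14), we can add correctors to $\bar V$ and obtain $V_\pm=\ell+O(1)$, with bounded $DV_\pm$, such that

$$
LV_-\ge\Lambda-2\epsilon,\qquad LV_+\le\Lambda+2\epsilon\qquad\text{for }P\ge P_0(\epsilon).\tag{21}
$$

By (a), there is a level $P_1$ above which the trajectory has probability at least $1/2$ of never returning to $P_0$. On this event $P\to\infty$.

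Next, any non-zero state can be steered above any given power. In case I the orbit $Ha$ spans $\mathbb C^N$, so it is unbounded because $H$ is. In case II, a coupling pulse rotates the state to $y=0$, $u\ge0$. We then choose the constant control that makes the total coupling equal to $R/2$. With coupling $C$, the noiseless equations give

$$
\dot R=iPu(R-2C),\qquad \dot I_1=2\gamma I_1+C\operatorname{Im}R.
$$

Thus $R$ stays fixed and real, and $I_1$ grows as $e^{2\gamma z}$.

We now combine these facts. Every non-zero input reaches $P\ge P_*$. By (b), it then exceeds $P_1$ with probability bounded below, and from there it escapes with probability at least $1/2$. By (c), $P\to\infty$ almost surely. Eq. (21) therefore applies from some distance on, for every $\epsilon$, and gives $\ell/z\to\Lambda$.

### Growth of individual samples in case III

Here Eq. (3) is diagonal, so

$$
\Lambda=2\gamma,\qquad \Lambda_q=2q\gamma+2q^2(\sigma^2+\sigma_0^2).
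$$

Eq. (20) is unavailable, because the effective system can remain in the lossy waveguide. We use instead the exact equations

$$
dR=iPu(R-2C)\,dz+2\sigma_0R\circ dW_0,\qquad d\ell=2u\circ d(\gamma z+\sigma W_1)+2\sigma_0\,dW_0.
$$

The drift conserves $t=\frac12\ln(1+|R-2C|^2)$. If $\mathcal E$ is the generator of dilations of $R$, then $\mathcal Et=1+O(e^{-t})$ and $\mathcal E^2t=O(e^{-t})$.

For $\mu\ge1$, put $\varphi=\sqrt{\mu^2+t^2}$ and $V=\ell-\varphi$. Since $0\le\varphi'\le\min(1,t/\mu)$ and $0\le\varphi''\le1/\mu$, we have $\mathcal E\varphi\le1+K/\mu$ and $|\mathcal E^2\varphi|\le K/\mu$. Thus $DV$ is bounded and

$$
LV=2\gamma u+2\sigma^2(1-u^2)+O(1/\mu),\qquad D\ell\cdot DV\ge-K/\mu.\tag{22}
$$

Because $|R|=P\sqrt{1-u^2}$ and $t\le\varphi\le t+\mu$, we also have

$$
K^{-1}\sqrt{1-u^2}\le e^{-V}\le e^\mu\big(K/P+\sqrt{1-u^2}\big).\tag{23}
$$

For large $\mu$ and $v_0>\ln P_*$, the set $V>v_0$ therefore splits into regions $\Omega_\pm$ on which $u$ is close to $\pm1$ and $\pm LV\ge\gamma$. By (a), trajectories almost surely leave $\Omega_-$. For large $v_1>v_0$, a trajectory starting in $\mathcal T=\Omega_+\cap\{V>v_1\}$ remains in $\Omega_+$ with probability at least $1/2$. On that event $V\to\infty$, and so $u\to1$.

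It remains to reach $\mathcal T$ with uniformly positive probability. By the preceding results, we may start with $P\ge P_*$ and $V\le v_1$. Put $p=\ln|a_1/a_2|$, so that $u=\tanh p$ and

$$
dp=2\sigma\,dW_1+\Big(2\gamma+\frac{2Cy}{1-u^2}\Big)dz.
$$

By Eq. (23), there are $P_2$ and $p_1$ such that $V>v_1$ whenever $P\ge P_2$ and $|p|\ge p_1-1$. A starting point with $P\ge P_2$ thus has $|p|<p_1-1$.

On $|p|\le p_1$ the drift of $p$ is bounded by a constant $K_1$ independent of $P$. Consider the event

$$
|2\sigma W_1(z)-(K_1+2p_1+1)z|\le\tfrac12\qquad\text{for }0\le z\le1.
$$

It has a fixed probability $c_1>0$, and on it $p$ reaches $p_1$ within unit distance. If initially $P\ge P_3$ with $P_3$ large, the probability that $P$ falls to $P_2$ within unit distance is below $c_1/2$. Such starting points therefore reach $\mathcal T$ with probability at least $c_1/2$.

On the compact set $P_*\le P\le P_3$ we use (b). We wait until $a_1\ne0$, which happens immediately since $C\neq0$. A large pulse $(a_1,a_2)\mapsto(e^sa_1,e^{-s}a_2)$ then leads into $\mathcal T$.

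By (c), $u\to1$ almost surely. Since $L\ell=2\gamma u+2\sigma^2(1-u^2)$, it follows that $\ell/z\to2\gamma$.

### Moments of the power

Jensen's inequality gives $\Lambda_q\ge q\Lambda>0$. For $\lambda>0$, set

$$
U(a)=\int_0^ne^{-\lambda t}\,\mathbb E|\bar M_ta|^{2q}dt=P^q\phi,\qquad (\bar L-\lambda)U=P^q\big(e^{-\lambda n}\mathbb E|\bar M_nb|^{2q}-1\big).\tag{24}
$$

If $\lambda>\Lambda_q$, the last bracket is strictly negative for large $n$.

If $\lambda<\Lambda_q$, the bracket is strictly positive for large $n$ in cases I and II. To see this, note that $\mathbb E|T\bar M_1b|^{2q}>0$ for every non-zero matrix $T$, by (b) and the irreducibility of $H$. Compactness and independence then give $\mathbb E|\bar M_nb|^{2q}\ge c\,\mathbb E\|\bar M_{n-1}\|^{2q}$ for all unit vectors $b$.

As before, we may replace $\phi$ by a positive polynomial in the $u_j$ without losing the strict inequalities. For $\hat U=Ue^f$,

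$$
\frac{L\hat U}{\hat U}=\frac{LU}{U}+Lf+D\ln U\cdot Df+\tfrac12|Df|^2.
$$

By Eq. (14), we can choose $f$ so that $\hat U$ is comparable to $P^q$ and, for $P\ge P_0$, satisfies $L\hat U\le\lambda\hat U$ when $\lambda>\Lambda_q$. In cases I and II we can likewise arrange $L\hat U\ge\lambda\hat U$ when $\lambda<\Lambda_q$.

For the upper bound, cut $\hat U$ off smoothly at low power. Then $L\hat U\le\lambda\hat U+K$ everywhere, so $\mathbb EP^q\le Ke^{\lambda z}$ in all three cases.

For the lower bound in cases I and II, let $K_0$ be the maximum of $\hat U$ on $P=P_0$. The process $e^{-\lambda z}(\hat U-K_0)$ is a submartingale until $P$ reaches $P_0$, where it is non-positive. Hence $\mathbb EP^q\ge ce^{\lambda z}$ for inputs of sufficiently large power. By (b), every non-zero input attains such a power at some fixed distance with positive probability, so the bound holds for all of them.

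For the lower bound in case III, fix $\lambda<\Lambda_q$. We have

$$
P^{-q}LP^q=q\big[2\gamma u+2\sigma^2(1-u^2)\big]+2q^2(\sigma^2u^2+\sigma_0^2).
$$

By Eqs. (22) and (23), we can increase $\mu$ and $v_0$ so that $LP^q\ge\lambda P^q$ and $LV+qD\ell\cdot DV\ge\gamma$ on $\Omega_+$. With $h=1-e^{-\theta(V-v_0)}$ and $\theta>0$ small,

$$
L(P^qh)=hLP^q+\theta(1-h)P^q\Big(LV+qD\ell\cdot DV-\frac\theta2|DV|^2\Big)\ge\lambda P^qh.
$$

Since $h$ vanishes on the boundary of $\Omega_+$, the same submartingale argument applies. This proves Eq. (5).

### Explicit rates and their consequences

Consider the coupler with $\kappa>0$. Put $\alpha(u)=\kappa^2+2\sigma^2(1-u^2)$. For a smooth function $\psi(u)$, with $\Psi=(1-u^2)\psi'$, Eq. (10) gives

$$
\bar L\ell=2\gamma u+\alpha-\kappa^2,\qquad \bar L\psi=2\gamma\Psi+\alpha\Psi'.
$$

Let $\nu$ be the probability density on $[-1,1]$ satisfying $(\alpha\nu)'=2\gamma\nu$, that is,

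$$
\nu(u)\propto\frac1{\alpha(u)}\exp\int_0^u\frac{2\gamma\,du'}{\alpha(u')}.\tag{25}
$$

Then $\int\nu\bar L\psi\,du=[\alpha\nu\Psi]_{-1}^1=0$. Integrating Eq. (20) against $\nu$ and letting $\epsilon\to0$, we obtain

$$
\Lambda=\int_{-1}^1(u\alpha\nu)'\,du-\kappa^2=\kappa^2[\nu(1)+\nu(-1)]-\kappa^2.
$$

Normalization gives $\kappa^2[\nu(1)-\nu(-1)]=2\gamma$, and Eq. (25) gives $\nu(1)/\nu(-1)=e^{4\gamma\tau}$. Eq. (6) follows. For $\kappa=0$ it reduces to the value $2\gamma$ found above.

For any array, Eq. (10) closes on the mean intensities. Thus $\Lambda_1$ is the largest eigenvalue of the symmetric matrix with off-diagonal entries $\kappa_{jk}^2$ and diagonal entries

$$
2\gamma_j+2\Sigma_{jj}-\sum_{k\neq j}\kappa_{jk}^2.
$$

For the coupler this eigenvalue is the expression in Eq. (7). The strict inequality is immediate for $\kappa=0$. For $\kappa>0$, the bounds $\coth^2t<1+t^{-2}$ and $\tau^{-1}\le\kappa^2+2\sigma^2$ give

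$$
\Lambda+\kappa^2<\sqrt{4\gamma^2+\tau^{-2}}\le\sqrt{4\gamma^2+\kappa^4}+2\sigma^2.
$$

This completes the proof of the theorem. ∎

In the notation of Ref. [10], Eq. (7) reads $\Lambda_1=4\sigma_\Gamma^2-2\sigma_K^2+2\sqrt{\sigma_K^4+\gamma^2}$. The estimate made there is therefore exact. Since $\Lambda<\Lambda_1$, however, a typical sample falls below the mean power by an exponentially growing factor.

The theorem also shows that the only stationary probability distribution is concentrated at $a=0$. The attractor reported in Ref. [9] thus has no counterpart under persistent white-noise fluctuations, even for inputs below the stability boundary. With gain/loss fluctuations alone, the rate is exactly $2\gamma$, however weak the noise.

Coupling noise slows the growth but never stops it. For $\sigma=0$,

$$
\Lambda=2\gamma\coth(2\gamma/\kappa^2)-\kappa^2,
$$

which decreases from $2\gamma$ at weak noise to approximately $4\gamma^2/(3\kappa^2)$ at strong noise. This is twice the amplitude exponent of the linear problem in Ref. [15]. In case I, fluctuating propagation constants change none of the rates, since $\Theta$ does not appear in Eq. (3). This settles, for that case, one of the questions left in Ref. [10].

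Finally, $\Lambda$ determines how much extra loss prevents runaway. In case I, replace every $\gamma_j$ by $\gamma_j-\gamma_{\rm ex}$. This adds $-2\gamma_{\rm ex}\partial_\ell$ to $L$ and leaves Eq. (14) intact, so Eq. (21) holds with $\Lambda-2\gamma_{\rm ex}$ in place of $\Lambda$. By (a) and (b), the event $P\to\infty$ has positive probability for every non-zero input if $\gamma_{\rm ex}<\Lambda/2$. It has probability zero if $\gamma_{\rm ex}>\Lambda/2$.

## 4. CONCLUSIONS

We have determined the long-distance growth of the nonlinear *PT* symmetric coupler under white-noise fluctuations of its gain/loss and coupling. Every non-zero input grows exponentially with probability one, at the rate (6), on both sides of the *PT* threshold. At high power the Kerr effect averages out the relative phases, and an explicit linear system gives both this rate and the rates of all positive moments. The same holds for arrays of any size that satisfy (G) and (K).

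The results assume white noise and unsaturated gain. Noise with a finite correlation length, which the nonlinear phase rotation eventually resolves, is not covered. Arrays of three or more waveguides that violate (G) or (K) also remain open.
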